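\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\comp}{\mathbf{C}}
\newcommand{\real}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\osc}{\operatorname{osc}}

\title{Optimal realizations of semiclassical Gevrey operators\\ in the complex domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

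\noindent
{\bf Abstract}: We consider semiclassical Weyl quantizations of Gevrey symbols on exponentially weighted spaces of entire functions. For every Gevrey index $s>1$, we obtain a contour realization which is uniformly bounded on the whole weighted $L^2$ space and has a remainder $\cO(1)\exp(-h^{-1/s}/C)$. This was known for $s\leq 2$ and was expected to fail for $s>2$. One contour serves all the weights, and no second derivatives of the weight are needed. We find the best constant in the exponent that a Lipschitz contour can give, show that Schur's lemma alone cannot give the result for $s>2$, and describe the weights for which the operators themselves are uniformly bounded.

\tableofcontents

\section{Introduction and statement of results}

Pseudodifferential operators with Gevrey symbols go back to Boutet de Monvel and Kr\'ee~\cite{BoKr}. As in the analytic theory~\cite{Sj82,Sj96,HiSj}, their semiclassical versions are conveniently studied after an FBI transformation. They then become contour integrals acting on entire functions, and exponential estimates are obtained by changing the weight. Hitrik, Lascar, Sj\"ostrand, and Zerzeri~\cite{HLSZ1} found contours which give both a uniformly bounded integral operator and a remainder of the natural Gevrey size, when the Gevrey index is at most $2$. In this paper we remove the restriction on the index, and determine how far the resulting statement can be pushed. We begin with the notation.

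\medskip
\noindent
Fix $s>1$ and a strictly plurisubharmonic quadratic form $\Phi_0$ on $\comp^n$. Put
\[
\xi_0(x)=\frac{2}{i}\frac{\partial\Phi_0}{\partial x}(x),\qquad
d(x,\xi)=|\xi-\xi_0(x)|,\qquad
\Lambda_{\Phi_0}=\{d=0\}\subset\comp^{2n}.
\]
For $0<h\leq1$ and a real weight $\Phi=\Phi_0+\psi$, let $L^2_\Phi=L^2(\comp^n,e^{-2\Phi/h}L(dx))$, with norm $\|\cdot\|_\Phi$, and let $H_\Phi$ be the subspace of entire functions. Here $L(dx)$ is the Lebesgue measure. Weights, symbols, and contours may depend on $h$.

The Gevrey class $\mathcal G^s_b$ is defined by the global bounds $|\partial^\alpha a|\leq C^{1+|\alpha|}\alpha!^s$. We shall measure Gevrey symbols through their almost holomorphic extensions. For a fixed $\kappa>0$, let $\cA_\kappa$ be the space of $\ta\in C^1(\comp^{2n})$ such that
\begin{equation}\label{class}
\|\ta\|_\kappa:=\sup|\ta|+\sup_{d>0}\ \exp\big(\kappa\, d^{-\frac1{s-1}}\big)\,|\dbar\ta|<\infty,
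\end{equation}
and write $a=\ta|_{\Lambda_{\Phi_0}}$. Every $a\in\mathcal G^s_b(\Lambda_{\Phi_0})$ has almost holomorphic extensions in $\mathcal G^s_b(\comp^{2n})$, and each of them belongs to some $\cA_\kappa$, see~\cite[Section 2]{HLSZ1}. To $\kappa$ we associate the number $\tau=s(\kappa/(s-1))^{1-1/s}$, for which
\begin{equation}\label{tau}
\min_{t>0}\big(tr+\kappa t^{-\frac1{s-1}}\big)=\tau r^{\frac1s},\qquad r>0.
\end{equation}
The minimum is attained at $t=(\tau/s)r^{1/s-1}$.

By a \emph{contour} $\Gamma$ we mean a family
\begin{equation}\label{contour}
\Gamma(x):\quad\theta=\xi_0\Big(\frac{x+y}2\Big)+iF(x,y),\quad y\in\comp^n,
\end{equation}
where $F:\comp^{2n}\to\comp^n$ is globally Lipschitz. The corresponding \emph{realization} is
\begin{equation}\label{realization}
\ta^w_\Gamma u(x)=\frac1{(2\pi h)^n}\iint_{\Gamma(x)}e^{\frac ih(x-y)\cdot\theta}\,
\ta\Big(\frac{x+y}2,\theta\Big)u(y)\,dy\wedge d\theta .
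\end{equation}
For $F=0$ we get the Weyl quantization $a^w$. We define it first on the space $\cD$ of entire functions $u$ such that $|u(x)|\leq Ce^{\Phi_0(x)/h-|x|^2/C}$ for some $C=C(u,h)$, and then by density.

\medskip
\noindent
The weights in~\cite{HLSZ1} are $\Phi=\Phi_0+\psi$, with $\psi\in C^{1,1}$ and
\begin{equation}\label{oldweights}
\|\nabla^k\psi\|_{L^\infty}\leq\eps_0h^{1-\frac1s},\qquad k=0,1,2,
\end{equation}
for a small constant $\eps_0>0$. The contours used there are adapted to the weight,
\begin{equation}\label{oldcontour}
\Gamma^\Phi_\omega:\quad F(x,y)=\omega\,\frac{\overline{x-y}}{\max(|x-y|,\omega)}
-2\frac{\partial\psi}{\partial x}\Big(\frac{x+y}2\Big).
\end{equation}
For $s\leq2$ and $\omega=h^{1-1/s}$, the realization is uniformly bounded and the remainder is $\cO(1)\exp(-h^{-1/s}/C)$, by~\cite[Theorem 1.1]{HLSZ1}. For $s>2$, the bound obtained for this realization is $\cO(h^{-n(1-2/s)})$. Uniform boundedness is recovered in~\cite[Theorem 1.2]{HLSZ1} by taking $\omega=h^{1/2}$, which gives the larger remainder $\cO(1)\exp(-h^{-1/(2s-2)}/C)$. It is asked in~\cite[Section 3.2]{HLSZ1} whether, for $s>2$, some contour gives both uniform boundedness on the weighted $L^2$ space and the smaller remainder. A heuristic argument given there suggests that there is none.

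\medskip
\noindent
Our main result is that such contours exist. For $0<\omega\leq1$, we set
\begin{equation}\label{newcontour}
\Gamma_\omega:\quad F(x,y)=f_\omega(x-y),\qquad
f_\omega(z)=\omega\,\frac{\overline z}{\max(|z|,\rho)},\qquad
\rho=\min\Big(\omega,\frac h\omega\Big).
\end{equation}

\begin{theo}\label{T1}
Let $s>1$, $K\geq0$, and $0<\nu<1$. Let $h,\omega\in(0,1]$, and let $\Phi=\Phi_0+\psi$, where $\psi$ is measurable and
\begin{equation}\label{weights}
|\psi(x)-\psi(y)|\leq Kh+\nu\min\Big(\omega|x-y|,\ \tau h^{1-\frac1s}|x-y|^{\frac1s}\Big),\qquad x,y\in\comp^n.
\end{equation}
Then for all $\ta\in\cA_\kappa$ with $\|\ta\|_\kappa\leq1$, we have
\begin{gather}
\ta^w_{\Gamma_\omega}=\cO(1):L^2_\Phi\to L^2_\Phi,\label{T1a}\\
a^w-\ta^w_{\Gamma_\omega}=\cO(1)\exp\Big(-\frac{(1-\nu)\kappa}{2}\,\omega^{-\frac1{s-1}}\Big):H_\Phi\to L^2_\Phi.\label{T1b}
\end{gather}
The constants depend only on $\Phi_0,s,\kappa,K,\nu$. In particular, for $\omega=h^{1-1/s}$ the remainder is $\cO(1)\exp(-h^{-1/s}/C)$, for every $s>1$.
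\end{theo}

When $\omega=h^{1-1/s}$, the condition (\ref{weights}) follows from the cases $k=0,1$ of (\ref{oldweights}), and it allows unbounded $\psi$. For $s\geq2$, the contour $\Gamma_\omega$ is then exactly the contour $\Gamma^{\Phi_0}_\omega$ of~\cite{HLSZ1}, and the gain comes from the oscillation of the kernel. For $s<2$ it is steeper near the diagonal, in the spirit of the singular contours of~\cite{Sj82}. This is what removes the assumption on $\nabla^2\psi$.

\medskip
\noindent
{\it Remark}. The domains in (\ref{T1a}) and (\ref{T1b}) matter. For the weights (\ref{oldweights}), a uniform bound for the realization on the subspace $H_\Phi$ follows for all $s$ from~\cite[Section 3.2]{HLSZ1} and the triangle inequality. The issue is the bound on all of $L^2_\Phi$. On the other hand, the remainder estimate comes from Stokes' formula and has to be read on holomorphic functions, as is done in~\cite{Xi}. It does not hold on $L^2_{\Phi_0}$, even for $\ta=1$: the integral with $F=0$ is then unitary, while the one along $\Gamma_\omega$ tends to zero on normalized functions whose supports shrink to a point.

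\medskip
\noindent
To compare different contours, let $\psi$ be bounded and let $\cN(\Gamma,\Phi),\cR(\Gamma,\Phi)\in[0,\infty]$ be the best constants in
\begin{equation}\label{NR}
\|\ta^w_\Gamma v\|_\Phi\leq\cN(\Gamma,\Phi)\|\ta\|_\kappa\|v\|_\Phi,\qquad
\|(a^w-\ta^w_\Gamma)u\|_\Phi\leq\cR(\Gamma,\Phi)\|\ta\|_\kappa\|u\|_\Phi .
\end{equation}
Here $\ta\in\cA_\kappa$ is supported in $\{d\leq2\}$, $v\in L^2$ has compact support, and $u\in\cD$, so that all the integrals converge absolutely. One might expect (\ref{T1a}) to hold for the adapted contours (\ref{oldcontour}) as well. The answer depends on the dimension.

\begin{theo}\label{T2}
Let $s>2$, $\omega=h^{1-1/s}$, and let $\eps_0>0$ be fixed and small enough. Taking the supremum over the weights {\rm(\ref{oldweights})}, we have
\[
1+\sup_\Phi\,\cN(\Gamma^\Phi_\omega,\Phi)\asymp1+h^{n/2}\omega^{1-n}.
\]
Thus these realizations are uniformly bounded on $L^2_\Phi$ for all such weights if and only if $(n-2)s\leq2n-2$.
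\end{theo}

We next determine the smallest possible remainder. Let $g:\comp^n\to\real$ be bounded, continuous, non-constant, and independent of $h$, with Lipschitz constant $\lambda\in(0,\infty]$. Put
\begin{equation}\label{E}
D_g(\mu)=\sup_{x,y}\big(g(y)-g(x)-\mu|x-y|\big),\qquad
E(g)=\inf_{0<\mu<\lambda}\big(\kappa\mu^{-\frac1{s-1}}-D_g(\mu)\big).
\end{equation}

\begin{theo}\label{T3}
Let $s>1$ and $\Phi=\Phi_0+h^{1-1/s}g$.
\begin{itemize}
\item[(i)] If $\lambda<\infty$ and $\eps>0$, there is $\nu\in(0,1)$ such that for $\omega=\nu^{-1}\lambda h^{1-1/s}$ and small $h$,
\[
\cN(\Gamma_\omega,\Phi)=\cO(1),\qquad
\cR(\Gamma_\omega,\Phi)=\cO(1)\exp\big(-(E(g)-\eps)h^{-\frac1s}\big).
\]
\item[(ii)] Let $\Gamma$ be any contour such that $\cN(\Gamma,\Phi)$ and the Lipschitz constant of $F$ are at most $\exp(o(1)h^{-1/s})$ as $h\to0$. Then
\[
\cR(\Gamma,\Phi)\geq\exp\big(-(E(g)+o(1))h^{-\frac1s}\big).
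\]
\end{itemize}
\end{theo}

We have $0\leq D_g(\mu)\leq(1-\mu/\lambda)\osc g$ for $\mu<\lambda$, where $\osc g=\sup g-\inf g$. By convexity, it follows that $E(g)=\kappa\lambda^{-1/(s-1)}$ as soon as $(s-1)\osc g\leq\kappa\lambda^{-1/(s-1)}$. If $g$ is not Lipschitz, then $E(g)\leq0$. Hence the Lipschitz condition in Theorem~\ref{T1} cannot be dropped.

\medskip
\noindent
The heuristic argument of~\cite{HLSZ1} is based on absolute values of kernels, that is, on the Schur constant
\[
\cS(\Gamma)=\sup_x\frac1{(2\pi h)^n}\iint_{\Gamma(x)\cap\{|F|\leq2\}}e^{-\frac1h\Re((x-y)\cdot F(x,y))}\,|dy\wedge d\theta|.
\]
For this quantity the predicted obstruction is real, and it applies to every contour.

\begin{theo}\label{T4}
There is $C>0$ such that for all $h\in(0,1]$, $S\geq1$, and all contours with $\cS(\Gamma)\leq S$,
\[
\cR(\Gamma,\Phi_0)\geq\exp\Big(-C\big(S^{1/n}/h\big)^{\frac1{2s-2}}\Big).
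\]
\end{theo}

So for $s>2$, a bounded Schur constant forces the exponent $1/(2s-2)$, and a remainder $\cO(1)\exp(-h^{-1/s}/C)$ forces $\cS(\Gamma)\geq h^{-n(1-2/s)}/\cO(1)$ for small $h$. Both estimates of~\cite{HLSZ1} are therefore the best that Schur's lemma can give.

\medskip
\noindent
Finally, the operator $a^w$ itself is uniformly bounded for more weights than its realizations. Up to equivalence of norms, the right condition is
\begin{equation}\label{holder}
|\psi(x)-\psi(y)|\leq Kh+\tau'h^{1-\frac1s}|x-y|^{\frac1s},\qquad x,y\in\comp^n,
\end{equation}
and the threshold for $\tau'$ is $\tau$.

\begin{theo}\label{T5}
Let $s>1$ and let $\Phi=\Phi_0+\psi$, with $\psi$ measurable and locally bounded.
\begin{itemize}
\item[(i)] If {\rm(\ref{holder})} holds with some $\tau'<\tau$, then for all $\ta\in\cA_\kappa$,
\begin{equation}\label{bounded}
a^w=\cO(1)\|\ta\|_\kappa:H_\Phi\to H_\Phi .
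\end{equation}
\item[(ii)] Assume that $H_\Phi\neq\{0\}$ and that {\rm(\ref{bounded})} holds uniformly for all $\ta\in\cA_\kappa$ such that $a=e^{i\ell}$, with $\ell$ a real linear form. Then for every $\tau'>\tau$ there is $\widehat\psi$, satisfying {\rm(\ref{holder})} with $K=0$, such that $\|u\|_{\Phi_0+\widehat\psi}\asymp\|u\|_\Phi$ for all entire $u$, uniformly in $h$.
\end{itemize}
\end{theo}

In (ii), $a^w$ is a magnetic translation, which is defined on every entire function. We do not treat the endpoints $\tau'=\tau$ and $\nu=1$. Note also that the lower bounds in Theorems~\ref{T3} and~\ref{T4} concern estimates valid for all extensions $\ta$ in a bounded set. They make no claim about a specially chosen extension.

\medskip
\noindent
We end with some comments on related work. The bound (\ref{bounded}) was proved in~\cite{HLSZ1} under (\ref{oldweights}). In~\cite{HLSZ2} the condition with $k=2$ was removed for $s\geq2$, and for all $s>1$ when $a$ has compact support. The argument for compact support in~\cite[Section 3]{HLSZ2} uses only a H\"older bound like (\ref{holder}) with a small constant, and our test operators are the magnetic translations studied in that paper. For $h=1$, continuity of Gevrey operators on modulation spaces with subexponential weights is proved by Toft~\cite{To}. The realizations of~\cite{HLSZ1} were applied to spectral estimates by Xiong~\cite{Xi}. See also~\cite{GuJe} for the Gevrey FBI transform on manifolds and~\cite{XiXu} for Bergman projections with Gevrey weights.

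\medskip
\noindent
Section~\ref{S2} contains formulas for the kernels and a regularity lemma for the class $\cA_\kappa$. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3}, and Theorems~\ref{T3}--\ref{T5} in Section~\ref{S4}.

\section{Effective kernels and almost holomorphic extensions}\label{S2}

From now on we write
\[
z=x-y,\qquad m=\frac{x+y}2 .
\]
For $0<\eps\leq1$, we fix $\chi_\eps\in C^\infty([0,\infty);[0,1])$, equal to $1$ on $[0,1]$ and to $0$ on $[1+\eps,\infty)$, and we put $\chi=\chi_1$.

\subsection{Effective kernels and magnetic translations}

We have $\Phi_0(x)=\Re q(x)+H(x,x)$, where $q$ is a holomorphic quadratic form, $H(x,y)=x\cdot B\overline y$, and $B=(\partial_{x_j}\partial_{\overline x_k}\Phi_0)>0$. Since $z\cdot q'(m)=q(x)-q(y)$, the substitutions $u\mapsto e^{-q/h}u$ and $(x,\xi)\mapsto(x,\xi+iq'(x))$ reduce us to the case $q=0$. They preserve $d$, $F$, and $\psi$, and replace $\|\cdot\|_\kappa$ by an equivalent norm. We assume therefore that $q=0$. Then
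\[
iz\cdot\xi_0(m)=\Phi_0(x)-\Phi_0(y)+i\phi(x,y),\qquad\phi(x,y):=2\Im H(x,y),
\]
and $\phi$ is a non-degenerate antisymmetric real bilinear form on $\comp^n\simeq\real^{2n}$.

We identify $u$ with $U=e^{-\Phi_0/h}u$, and use the same notation for an operator acting on $u$ and on $U$. Its kernel in the second picture is called the effective kernel. Along $\Gamma(x)$ we have $dy\wedge d\theta=2^n\det(B-\partial_{\overline y}F)\,L(dy)$, with the usual orientation. So the effective kernel of $\ta^w_\Gamma$ is
\begin{equation}\label{kernel}
(\pi h)^{-n}e^{i\phi(x,y)/h}\,e^{-z\cdot F/h}\ \ta(m,\xi_0(m)+iF)\,\det(B-\partial_{\overline y}F).
\end{equation}
To compute norms on $L^2_\Phi$, one multiplies it by $e^{(\psi(y)-\psi(x))/h}$. We denote by $I(c)$ the operator on $L^2(\comp^n)$ with kernel $h^{-n}e^{i\phi(x,y)/h}c(x,y)$. By Plancherel's theorem, $I(1)$ is a constant multiple of a unitary operator.

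For $w\in\comp^n$, the magnetic translation and the coherent state are
\begin{equation}\label{magn}
T_wU(x)=e^{i\phi(x,w)/h}U(x-w),\qquad U_w(x)=e^{(i\phi(x,w)-\Phi_0(x-w))/h}.
\end{equation}
On the holomorphic side, $u_w(x)=e^{(2H(x,w)-\Phi_0(w))/h}\in\cD$ and $T_wu(x)=u_w(x)u(x-w)$. We recall from~\cite{Sj96,HiSj} that $1^w$ is the identity on $\cD$, and that the orthogonal projection $\Pi:L^2_{\Phi_0}\to H_{\Phi_0}$ has the effective kernel $C_{\Phi_0}h^{-n}U_y(x)$.

Suppose that $|\psi(x)-\psi(y)|\leq C(1+|x-y|)$. Then $\Pi$ is bounded on $L^2_\Phi$ for fixed $h$, by Schur's lemma, and it reproduces $H_\Phi$, by the mean value property. For $u\in H_\Phi$, the functions $\Pi(1_{|x|\leq j}u)\in\cD$ therefore converge to $u$, and $\cD$ is dense in $H_\Phi$. Moreover $a^wu$ is entire for $u\in\cD$, as one sees by taking $m$ as the variable of integration.

The identity $\phi(x,y)+2\phi(m,w)=\phi(x,w)+\phi(x-w,y)$ gives
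\begin{equation}\label{ITw}
I\big(e^{2i\phi(m,w)/h}\big)=T_wI(1).
\end{equation}
The entire function $e_w(x,\xi)=\exp((2H(x,w)-iw\cdot\xi)/h)$ satisfies
\begin{equation}\label{ew}
e_w(m,\xi_0(m)+iF)=e^{(2i\phi(m,w)+w\cdot F)/h},
\end{equation}
so its Weyl quantization is $T_w$. We shall use the truncated extensions $e_w\chi_\eps(d/\eta)$, $\eta>0$. They are holomorphic for $d<\eta$, and hence
\begin{equation}\label{testnorm}
\|e_w\chi_\eps(d/\eta)\|_\kappa\leq C_\eps(1+\eta^{-1})\exp\Big((1+\eps)\frac{\eta|w|}h+\kappa\eta^{-\frac1{s-1}}\Big).
\end{equation}

\subsection{Regularity near the real subspace}

The elements of $\cA_\kappa$ are only of class $C^1$. The following lemma, proved by an argument familiar from the theory of pseudoanalytic extensions~\cite{Dy}, will let us differentiate them.

\begin{lemma}\label{split}
Let $\|\ta\|_\kappa\leq1$ and $0<\omega\leq1$. Then $\ta=a_1+a_2$, where $|a_2|\leq C\omega^{2n}$, and $a_1$ is smooth in $\{d<2\omega\}$, with $|\partial^\alpha a_1|\leq C_\alpha$ there. The constants are independent of $\omega$ and $\ta$.
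\end{lemma}

\begin{proof}
Let $\mathcal E$ be the Newtonian fundamental solution of the Laplacian on $\comp^{2n}$, multiplied by $\chi(|\cdot|)$. Then $\Delta\mathcal E=\delta-\varphi$ with $\varphi\in C^\infty_0$, so that
\[
\ta=\varphi*\ta+4\sum_j\partial_j\mathcal E*\dbar_j\ta .
\]
Put $a_2=4\sum_j\partial_j\mathcal E*(1_{d\leq4\omega}\dbar_j\ta)$. The bound on $a_2$ follows from (\ref{class}), as $\partial_j\mathcal E\in L^1$. If $d(X)<2\omega$ and $d(Y)>4\omega$, then $|X-Y|\geq d(Y)/C$, since $d$ is Lipschitz. For such points,
\[
|\partial^\alpha\partial_j\mathcal E(X-Y)|\,|\dbar_j\ta(Y)|\leq
C_\alpha\,d(Y)^{1-4n-|\alpha|}\exp\big(-\kappa\,d(Y)^{-\frac1{s-1}}\big)\leq C'_\alpha .
\]
Since $\mathcal E$ has compact support, the bounds on $a_1=\ta-a_2$ follow by differentiating under the integral sign.
\end{proof}

\section{Uniformly bounded realizations for all Gevrey indices}\label{S3}

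In this section $\|\ta\|_\kappa\leq1$. Since $\omega\rho\leq h$, the function in (\ref{newcontour}) satisfies
\begin{equation}\label{fprop}
|f_\omega|\leq\omega,\qquad z\cdot f_\omega(z)\geq\max(0,\omega|z|-h),\qquad
|\nabla f_\omega|\leq C\max(1,\omega^2/h).
\end{equation}

\subsection{Contour deformation and the remainder}

Let $u\in\cD$. As in~\cite{HLSZ1}, we apply Stokes' formula to the Lipschitz chain formed by the contours with $F=(t/\omega)f_\omega(z)$, $0\leq t\leq\omega$. There is no contribution from infinity, because $z\cdot F\geq0$ and $U$ has Gaussian decay. Up to a sign, $(a^w-\ta^w_{\Gamma_\omega})u(x)$ is thus the integral over this chain of
\[
(2\pi h)^{-n}e^{iz\cdot\theta/h}u(y)\ \dbar_{y,\theta}\big(\ta(m,\theta)\big)\wedge dy\wedge d\theta .
\]
Let us pull this form back to the variables $(t,y)$. Apart from $dy$, it contains $n+1$ one-forms. In each non-zero term one of them supplies $dt$, and $\partial_t\theta=\cO(1)$. The other $n$ supply the $d\overline y_j$, and $\partial_{\overline y}\theta=\cO(1/h)$ by (\ref{fprop}). We also have $d(m,\theta)\leq t$ and $z\cdot F\geq t|z|-h$. Hence $a^w-\ta^w_{\Gamma_\omega}$ agrees on $\cD$ with an integral operator whose effective kernel is
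\begin{equation}\label{remkernel}
\cO(1)\,h^{-2n}\int_0^\omega\exp\Big(-\frac{t|z|}h-\kappa t^{-\frac1{s-1}}\Big)\,dt .
\end{equation}
With $D_\psi$ defined as in (\ref{E}), we have $\psi(y)-\psi(x)\leq D_\psi(\nu t)+\nu t|z|$. Furthermore,
\[
h^{-2n}\int e^{-(1-\nu)t|z|/h}L(dz)=C_\nu t^{-2n}.
\]
Schur's lemma now yields the following estimate.

\begin{prop}\label{Prem}
Let $0<\nu<1$ and $h,\omega\in(0,1]$. For $u\in\cD$ we have
\begin{equation}\label{rem}
\|(a^w-\ta^w_{\Gamma_\omega})u\|_\Phi\leq C_\nu\|u\|_\Phi\int_0^\omega t^{-2n}\exp\Big(\frac{D_\psi(\nu t)}h-\kappa t^{-\frac1{s-1}}\Big)\,dt .
\end{equation}
\end{prop}

\subsection{Oscillation of the kernel and uniform boundedness}

The theorem of Calder\'on and Vaillancourt~\cite{CaVa} says that if a smooth function $p$ on $\real^N\times\real^N$ is bounded with all its derivatives, then $p(X,D_X)$ is bounded on $L^2(\real^N)$, with a norm controlled by finitely many of these bounds. We use it in the form
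\begin{equation}\label{CV}
|\partial^\alpha_{x,y}c|\leq C_\alpha h^{-|\alpha|/2}\ \text{ for all }\alpha\quad\Longrightarrow\quad\|I(c)\|=\cO(1).
\end{equation}
To see this, rescale to $h=1$, and make the linear change of variables $y\mapsto\Xi$ for which $\phi(x,y)$ becomes the real scalar product of $x$ and $\Xi$. Then $I(c)$ is a constant times $c(x,D_x)$, composed with the inverse Fourier transformation.

\begin{prop}\label{Pbound}
Let $0<\nu<1$, $K\geq0$, and $|\psi(x)-\psi(y)|\leq Kh+\nu\omega|x-y|$. Then {\rm(\ref{T1a})} holds, uniformly for $h,\omega\in(0,1]$.
\end{prop}

\begin{proof}
By (\ref{kernel}) and (\ref{fprop}), the kernel to be estimated on $L^2(\comp^n)$ is
\begin{equation}\label{abs}
\cO(1)\,h^{-n}\max(1,\omega^2/h)^n\,e^{-(1-\nu)\omega|z|/h}\,|\ta(m,\theta)| .
\end{equation}
If $\omega^2\geq h$, Schur's lemma gives the bound $\cO(1)(\omega/h)^{2n}(h/\omega)^{2n}=\cO(1)$.

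Assume now that $\omega\leq h^{1/2}$, so that $\rho=\omega$. We may change $\psi$ by $\cO(h)$. We first replace it by $\inf_y(\psi(y)+\nu\omega|x-y|)$, which differs from $\psi$ by at most $Kh$ and has Lipschitz constant at most $\nu\omega$. We then convolve with a non-negative mollifier at scale $h^{1/2}$, which causes a change $\cO(\omega h^{1/2})=\cO(h)$. So we may assume that
\begin{equation}\label{psismooth}
|\nabla\psi|\leq\nu\omega,\qquad
|\partial^\alpha\psi|\leq C_\alpha\,\omega h^{(1-|\alpha|)/2}\leq C_\alpha h^{1-|\alpha|/2},\quad|\alpha|\geq1 .
\end{equation}
Write $\ta=a_1+a_2$ as in Lemma~\ref{split}. By (\ref{abs}) and Schur's lemma, the contribution of $a_2$ has norm $\cO(1)\omega^{2n}h^{-n}(h/\omega)^{2n}=\cO(h^n)$. In the contribution of $a_1$, the part cut off by $\chi(|z|/h^{1/2})$ has norm $\cO(1)$, for the same reason. What remains is $\pi^{-n}I(c)$, with
\[
c=\big(1-\chi(|z|/h^{1/2})\big)\,e^{(\psi(y)-\psi(x)-\omega|z|)/h}\,
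a_1\big(m,\xi_0(m)+if_\omega(z)\big)\det\big(B+\partial_{\overline z}f_\omega(z)\big).
\]
On the support of $c$ we have $|z|\geq h^{1/2}\geq\omega$ and $f_\omega(z)=\omega\overline z/|z|$. Hence, for $|\alpha|\geq1$,
\[
|\partial^\alpha f_\omega|\leq C_\alpha\omega|z|^{-|\alpha|}\leq C_\alpha h^{(1-|\alpha|)/2},\qquad
|\partial^\alpha(\omega|z|)|\leq C_\alpha\omega|z|^{1-|\alpha|}\leq C_\alpha h^{1-|\alpha|/2}.
\]
The exponent in $c$ is real and non-positive. Together with (\ref{psismooth}) and Lemma~\ref{split}, these bounds show that each of the four factors of $c$ satisfies the estimates in (\ref{CV}) on the support of $c$. Therefore $\|I(c)\|=\cO(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Proposition~\ref{Pbound} gives (\ref{T1a}). By (\ref{weights}), and (\ref{tau}) with $r=|z|/h$, we have
\[
D_\psi(\nu t)/h\leq K+\nu\kappa t^{-\frac1{s-1}},\qquad t>0.
\]
The integrand in (\ref{rem}) is therefore at most
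\[
e^Kt^{-2n}\exp\big(-(1-\nu)\kappa t^{-\frac1{s-1}}\big)\leq C\exp\Big(-\frac{(1-\nu)\kappa}2\,\omega^{-\frac1{s-1}}\Big),\qquad0<t\leq\omega .
\]
This proves (\ref{T1b}) on $\cD$, and hence on $H_\Phi$ by density.
\end{proof}

\subsection{Contours adapted to the weight}

We now prove Theorem~\ref{T2}. Along $\Gamma^\Phi_\omega$ the Jacobian contains $\nabla^2\psi(m)$, which is merely bounded, so (\ref{CV}) does not apply. We need a substitute for amplitudes that are rough in $m$. For related estimates on Weyl operators with non-smooth symbols, see~\cite{Bou}.

\begin{lemma}\label{rough}
Let $1\leq P\leq N$. Let $c=c(m,z)$ vanish for $|z|>2Nh^{1/2}$ and satisfy
\begin{equation}\label{roughest}
|\partial_m^\alpha\partial_z^\beta c|\leq C_{\alpha\beta}\,(Ph^{-1/2})^{|\alpha|}(Nh^{1/2})^{-|\beta|}
\end{equation}
for all $\alpha,\beta$. Then $\|I(c)\|=\cO(P^n)$. When $P=N$, it suffices that $c$ be measurable in $m$ and that {\rm(\ref{roughest})} hold for $\alpha=0$.
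\end{lemma}

\begin{proof}
We rescale to $h=1$. Consider first an amplitude $b(m)=\int\beta(w)e^{2i\phi(m,w)}L(dw)$, with $\beta$ in the Schwartz space. By (\ref{ITw}), $I(b)=TI(1)$, where $T=\int\beta(w)T_w\,L(dw)$. By the Stone--von Neumann theorem~\cite[Chapter 1]{Fo}, the projective representation $w\mapsto T_w$ on $L^2(\comp^n)$ is a direct sum of copies of the irreducible one on the range of $\Pi$. Hence $\|T\|=\|T\Pi\|$. By (\ref{magn}), the kernel $k$ of $T\Pi$ satisfies
\[
|k(x,y)|=C\Big|\int\beta(w)e^{2i\phi(m,w)-\Phi_0(z-w)}L(dw)\Big|
=\Big|\int b(m-v)G(v)e^{2i\phi(v,z)}L(dv)\Big|,
\]
where $G$ is a fixed Gaussian. Plancherel's theorem in $z$ bounds the Hilbert--Schmidt norm of $T\Pi$, and gives
\begin{equation}\label{HS}
\|I(b)\|\leq C\|b\|_{L^2}.
\end{equation}
If $|\partial^\alpha b|\leq C_\alpha P^{|\alpha|}$, it also gives $\int\langle z/P\rangle^{4n+2}|k|^2L(dz)\leq C$ for each fixed $m$. Divide $\comp^n$ into cubes $Q_j$ of side $P$, $j\in\mathbf Z^{2n}$. The $L^2$ norm of $k$ over $Q_j\times Q_l$ is then $\cO(P^n)\langle j-l\rangle^{-2n-1}$. The discrete Schur lemma shows that
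\begin{equation}\label{banded}
|\partial^\alpha b|\leq C_\alpha P^{|\alpha|}\ \text{ for all }\alpha\quad\Longrightarrow\quad\|I(b)\|=\cO(P^n).
\end{equation}
By approximation, (\ref{HS}) and (\ref{banded}) hold without the Schwartz assumption.

For a general $c$, Fourier inversion in $z$ gives
\[
c(m,z)=\int b_\zeta(m)\,e^{i\Re(\zeta\cdot z)/N}L(d\zeta),\qquad
|\partial^\alpha b_\zeta|\leq C_\alpha P^{|\alpha|}\langle\zeta\rangle^{-2n-1}.
\]
The exponential is a product of unimodular functions of $x$ and of $y$. Thus $\|I(c)\|\leq\int\|I(b_\zeta)\|L(d\zeta)$, and (\ref{banded}) gives the first assertion. For the second, the support condition gives $\|I(c)\|\leq C\sup_Q\|1_QI(c)\|$, where $Q$ runs over the cubes of side $N$. In $1_QI(c)$ we may multiply $c$ by the indicator function of a cube of side $\cO(N)$ in $m$. We then repeat the argument, using (\ref{HS}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
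Here $\omega\leq h^{1/2}$, and $F=f_\omega(z)-2\partial_x\psi(m)$ along $\Gamma^\Phi_\omega$.

\smallskip
\noindent
{\it The upper bound}. If $\eps_0\leq1/4$, then $|F|<2\omega$ and (\ref{abs}) holds with $\nu=1/2$. As before, we may discard $a_2$ and the part near the diagonal. We are left with $\pi^{-n}e^{-\psi/h}I(c[\psi])e^{\psi/h}$, where $c[\psi]=\mathcal C(m,z,2\partial_x\psi(m),\psi''_{x\overline x}(m))$ and
\begin{multline*}
\mathcal C(m,z,p,q)=\big(1-\chi(|z|/h^{1/2})\big)\,e^{(z\cdot p-\omega|z|)/h}\\
\times a_1\big(m,\xi_0(m)+i(f_\omega(z)-p)\big)\det\big(B+q+\partial_{\overline z}f_\omega(z)\big).
\end{multline*}
For $|p|\leq\omega/4$ and bounded $q$, we have
\begin{equation}\label{Cest}
|\partial_m^\alpha\partial_z^\beta\partial_p^\gamma\partial_q^\delta\,\mathcal C|\leq
C_{\alpha\beta\gamma\delta}\,|z|^{-|\beta|}(|z|/h)^{|\gamma|}e^{-\omega|z|/2h},
\end{equation}
since powers of $\omega|z|/h$ are absorbed by the exponential.

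For $j\geq0$, let $\psi_j$ be the mollification of $\psi$ at scale $r_j=2^{-j}h^{1/2}$. It satisfies (\ref{oldweights}), and
\begin{gather}
|\nabla(\psi-\psi_j)|\leq C\omega r_j,\qquad
|\partial^\alpha\nabla(\psi_{j+1}-\psi_j)|\leq C_\alpha\omega r_j^{1-|\alpha|},\label{moll1}\\
|\partial^\alpha\nabla^2\psi_j|\leq C_\alpha\omega r_j^{-|\alpha|}.\label{moll2}
\end{gather}
By (\ref{Cest}) and (\ref{moll2}), each $m$-derivative of $c[\psi_j]$ costs at most a factor $\cO(1)(1+\omega|z|/h)/r_j$. So $e^{(\psi_0(y)-\psi_0(x))/h}c[\psi_0]$ satisfies the estimates in (\ref{CV}). As $\psi-\psi_0=\cO(h)$, the contribution of $c[\psi_0]$ is $\cO(1)$.

Take a dyadic partition of unity $\sum_{k\geq0}\vartheta_k(z)=1$ on $\{|z|\geq h^{1/2}\}$, with $\vartheta_k$ supported where $2^{k-1}\leq|z|/h^{1/2}\leq2^{k+1}$. Then $c[\psi]-c[\psi_0]=\sum_{0\leq j\leq k}c_{jk}$, where
\[
c_{jk}=\vartheta_k\,(c[\psi_{j+1}]-c[\psi_j])\quad(j<k),\qquad c_{kk}=\vartheta_k\,(c[\psi]-c[\psi_k]).
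\]
Write each difference as the integral of the $(p,q)$-gradient of $\mathcal C$ along a segment. By (\ref{Cest})--(\ref{moll2}), this produces the factor $\omega r_j|z|/h+\omega=\cO(\omega2^{k-j})$, and further derivatives cost the same as above. Put $M=h^{1/2}/\omega\geq1$. After division by $\omega2^{k-j}e^{-2^k/8M}$, the amplitude $c_{jk}$ satisfies the assumptions of Lemma~\ref{rough} with $P=2^j$, $N=2^k$; for $j=k$ we use the last assertion of the lemma. Thus
\[
\|I(c_{jk})\|\leq C\omega\,2^{k-j}\,2^{jn}e^{-2^k/8M}.
\]
A decomposition into cubes of side $2^kh^{1/2}$ shows that the conjugation by $e^{\psi/h}$ increases this norm by a factor at most $Ce^{C\eps_02^k/M}$. Let $n'=\max(n,2)$. For small $\eps_0$, the sum over $j$ and $k$ is at most
\[
C\omega\sum_{k\geq0}2^{kn'}e^{-2^k/16M}\leq C\omega M^{n'}.
\]
For $n\geq2$ we have $\omega M^{n'}=h^{n/2}\omega^{1-n}$, and for $n=1$ we have $\omega M^2=h^{1/s}\leq1$.

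\smallskip
\noindent
{\it The lower bound}. We may assume that $h$ is small. Take $\ta=\chi(d)$, which equals $1$ along the contour. After a complex linear change of coordinates, $B=\frac12I$. We shall only use that $0\leq z\cdot f_\omega(z)\leq C\omega|z|$ and $|\nabla f_\omega|\leq C\omega/|z|$, and these bounds survive the change. Writing $x=x'+ix''$ with $x',x''\in\real^n$, we have $\phi(x,y)=x''\cdot y'-x'\cdot y''$. Put $l=h/\omega\geq h^{1/2}$ and
\[
\Psi(m)=\omega^3\chi(|m|/l)\,e^{iQ(m)/h},\qquad Q(m)=-4m'\cdot m''=i(m\cdot m-\overline m\cdot\overline m).
\]
Then $\nabla^k\Psi=\cO(\omega^{3-k})$ for $k=0,1,2$. So $\psi^1=\eps\Re\Psi$ and $\psi^2=\eps\Im\Psi$ satisfy (\ref{oldweights}), for a small fixed $\eps>0$. Both are $\cO(h)$, so we may compute norms in $L^2_{\Phi_0}$. Let $A_\psi$ be the realization along $\Gamma_\omega^{\Phi_0+\psi}$. Since $A_0=\cO(1)$ by Theorem~\ref{T1}, it suffices to bound from below the norm of
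\[
A=(A_{\psi^1}-A_0)+i(A_{\psi^2}-A_0).
\]
For a small fixed $\delta>0$ and a unit vector $\mathbf e\in\real^n$, let
\[
X=\{|x'-l\mathbf e|\leq\delta h^{1/2},\ |x''|\leq\delta l\},\qquad
Y=\{|y'|\leq\delta l,\ |y''|\leq\delta h^{1/2}\}.
\]
On $X\times Y$ we have $z=l(\mathbf e+\cO(\delta))$ and $2m=l(\mathbf e+\cO(\delta))$. There $z\cdot\partial_x\psi^j(m)/h$ and $\nabla^2\psi^j$ are $\cO(\omega)$, while $\nabla f_\omega=\cO(\omega^2/h)=o(1)$, because $s>2$. Expanding (\ref{kernel}) to first order in $\psi^j$, we find that the effective kernel of $A$ on $X\times Y$ is
\[
(2\pi h)^{-n}e^{i\phi/h}e^{-z\cdot f_\omega(z)/h}
\Big(\frac{2\eps}h\,z\cdot\partial_x\Psi(m)+2\eps\operatorname{tr}\Psi''_{x\overline x}(m)+o(\omega)\Big).
\]
The last factor equals
\[
-4\eps h^{-2}(z\cdot m+2|m|^2)\Psi(m)+o(\omega)=-4\eps\omega\,e^{iQ(m)/h}\big(1+\cO(\delta)+o(1)\big),
\]
and $e^{-z\cdot f_\omega(z)/h}$ is positive and $\asymp1$. The total phase is
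\[
\phi(x,y)+Q(m)=-2(x'-l\mathbf e)\cdot y''-x'\cdot x''-(y'+2l\mathbf e)\cdot y''.
\]
Its first term is $\cO(\delta^2h)$ on $X\times Y$, and the other two depend only on $x$ and only on $y$. Test $A$ on functions supported in $X$ and in $Y$, of modulus one there, which cancel these two terms. As $|X|=|Y|\asymp(lh^{1/2})^n$, we get
\[
\|A\|\geq\frac1C\,\omega h^{-n}(lh^{1/2})^n=\frac1C\,h^{n/2}\omega^{1-n}.\qedhere
\]
\end{proof}

\section{Optimal remainders and optimal weights}\label{S4}

\subsection{The best constant in the exponent}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) The function $\psi=h^{1-1/s}g$ has Lipschitz constant $\nu\omega$, so $\cN(\Gamma_\omega,\Phi)=\cO(1)$ by Proposition~\ref{Pbound}. In (\ref{rem}), write $\nu t=\mu h^{1-1/s}$, with $0<\mu<\lambda$. Then $D_\psi(\nu t)/h=h^{-1/s}D_g(\mu)$. The factor $t^{-2n}\exp(-(1-\nu)\kappa t^{-1/(s-1)})$ is bounded. With $\nu'=\nu^{s/(s-1)}$, the rest of the integrand is
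\[
\exp\Big(-h^{-\frac1s}\big(\nu'\kappa\mu^{-\frac1{s-1}}-D_g(\mu)\big)\Big)\leq
\exp\Big(-h^{-\frac1s}\big(\nu'E(g)-(1-\nu')\osc g\big)\Big).
\]
It remains to take $\nu$ close to $1$.

\smallskip
\noindent
(ii) Let $0<\mu<\lambda$. Then $D_g(\mu)>0$, so the supremum in (\ref{E}) may be restricted to the pairs $x_0,y_0$ for which $g(y_0)-g(x_0)>\mu|x_0-y_0|$. Fix such a pair, and put $w=x_0-y_0$. Adding a constant to $g$, we may assume that $g(x_0)=0$. Choose $\eps\in(0,1)$ so small that
\[
\gamma:=g(y_0)-(1+\eps)\mu|w|>n\eps .
\]
We test (\ref{NR}) with
\[
u=u_{y_0},\qquad\tb=e_w\chi_\eps(d/\eta),\qquad\eta=\mu h^{1-\frac1s}.
\]
Then $b^wu=T_wu$ is a coherent state at $x_0$. We shall show that a bounded realization is too small to reproduce it. Since $g$ is bounded and continuous,
\begin{equation}\label{unorm}
\|u\|_\Phi\leq\exp\big(-(g(y_0)+o(1))h^{-\frac1s}\big).
\end{equation}
Let $A$ be the realization of $\chi(d)$ along $\Gamma$. By (\ref{ew}), the value of $\tb$ along $\Gamma(x)$ is
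\[
\beta(x,y)=e^{(i\phi(x+y,w)+w\cdot F(x,y))/h}\chi_\eps(|F(x,y)|/\eta).
\]
Put $v_x(y)=\beta(x,y)u(y)$. For small $h$ we have $\chi(d)\tb=\tb$, and therefore $\tb^w_\Gamma u(x)=(Av_x)(x)$. We also have $|\beta|\leq\exp((1+\eps)\mu|w|h^{-1/s})$. The assumption on $\cN$, applied to truncations of $v_{x_0}$, together with Fatou's lemma and (\ref{unorm}), gives
\begin{equation}\label{frozen}
\|Av_{x_0}\|_\Phi\leq\exp\big(-(\gamma+o(1))h^{-\frac1s}\big).
\end{equation}

We next replace $v_x$ by $v_{x_0}$ for $|x-x_0|\leq r:=\exp(-\eps h^{-1/s})$. Let $L_F$ be the Lipschitz constant of $F$. For small $h$ we have $r\leq h\leq\eta$, and $F(\cdot,y)$ varies by at most $2L_Fr\leq h$ on this ball. Hence $\beta(x,y)-\beta(x_0,y)$ vanishes unless $|F(x,y)|\leq3\eta$, and
\[
|\beta(x,y)-\beta(x_0,y)|\leq C(1+L_F)\,r\,h^{-1}e^{\Re(w\cdot F(x,y))/h}.
\]
Using (\ref{kernel}) and $|x-y-w|\leq r+|y-y_0|$, we get
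\begin{align*}
e^{-\Phi_0(x)/h}|A(v_x-v_{x_0})(x)|
&\leq C(1+L_F)^{n+1}r\,h^{-n-1}\int e^{(3\eta|y-y_0|-\Phi_0(y-y_0))/h}L(dy)\\
&\leq C(1+L_F)^{n+1}r\,h^{-1}e^{C\eta^2/h}.
\end{align*}
This tends to zero, because $\eta^2/h=\mu^2h^{1-2/s}=o(h^{-1/s})$. On the same ball, $e^{-\Phi_0(x)/h}|T_wu(x)|=e^{-\Phi_0(x-x_0)/h}$ tends to one. It follows that for small $h$,
\[
e^{-\Phi_0/h}\big|(b^w-\tb^w_\Gamma)u+Av_{x_0}\big|\geq\frac12\qquad\text{when }|x-x_0|\leq r .
\]
We integrate over the ball, where $g=o(1)$. Since $\gamma>n\eps$, the term (\ref{frozen}) is negligible, and
\[
\|(b^w-\tb^w_\Gamma)u\|_\Phi\geq\exp\big(-(n\eps+o(1))h^{-\frac1s}\big).
\]
Comparing with (\ref{testnorm}) and (\ref{unorm}), we obtain
\[
\liminf_{h\to0}h^{\frac1s}\log\cR(\Gamma,\Phi)\geq g(y_0)-g(x_0)-(1+\eps)\mu|x_0-y_0|-\kappa\mu^{-\frac1{s-1}}-n\eps .
\]
Let $\eps\to0$, and take the supremum over $x_0,y_0$ and then over $\mu$. The right hand side becomes $-E(g)$.
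\end{proof}

\subsection{The limits of Schur's lemma}

\begin{proof}[Proof of Theorem~\ref{T4}]
The Schur constant controls the realization in terms of $\sup|\ta|$ alone. We shall construct a bounded symbol whose Weyl quantization is much larger than this allows.

Let $N\geq1$, to be chosen, and put $\eta=h^{1/2}/N$. For a large constant $C_0$, let $W$ be the set of points $w\in C_0h^{1/2}\mathbf Z^{2n}$ with $|w|\leq Nh^{1/2}=h/\eta$. It has $\asymp N^{2n}$ elements. Set
\[
u=\sum_{w\in W}u_w\in\cD,\qquad G(y)=\sum_{w\in W}e^{-\Phi_0(y-w)/2h}.
\]
Then $G=\cO(1)$ and $\int G\,L(dy)=\cO(h^nN^{2n})$, and (\ref{magn}) gives
\begin{equation}\label{Ubounds}
|U|\leq G,\qquad|\nabla U(y)|+h^{-1}|y|\,|U(y)|\leq C\eta^{-1}G(y).
\end{equation}
If $C_0$ is large, the term $U_w$ dominates the sum on $\{|y-w|\leq h^{1/2}\}$, for each $w\in W$. Thus $\|U\|_{L^2}^2\asymp h^nN^{2n}$.

Consider the entire function $b(x,\xi)=\sum_{w\in W}\exp\big((2i(w-x)\cdot\xi-\Phi_0(w))/h\big)$. We have
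\[
b(x,\xi_0(x)+iF)=\sum_{w\in W}\overline{U_w(2x)}\ e^{((2x-w)\cdot F-w\cdot F)/h}.
\]
For $|F|\leq3\eta$ this is $\cO(1)G(2x)$, since $\eta\leq h^{1/2}$ and $\eta|w|\leq h$. So $\tb=b\,\chi(d/\eta)$ satisfies
\[
\sup|\tb|\leq C,\qquad\|\tb\|_\kappa\leq C\eta^{-1}\exp\big(\kappa\eta^{-\frac1{s-1}}\big),
\]
and in particular $e^{-\Phi_0/h}|\tb^w_\Gamma u|\leq CS$ everywhere. On the other hand, (\ref{kernel}) with $F=0$ gives
\[
e^{-\Phi_0(x)/h}\,b^wu(x)=\frac{\det B}{(\pi h)^n}\int e^{i\phi(x,y)/h}\,\overline{U(x+y)}\,U(y)\,L(dy).
\]
This function is $\asymp N^{2n}$ at $x=0$, and its gradient is $\cO(N^{2n}/\eta)$, by (\ref{Ubounds}). Its modulus is therefore at least $N^{2n}/C$ for $|x|\leq\eta/C$.

Now take $N=C_1S^{1/2n}$, with $C_1$ large. Integrating over the last ball, we get
\[
\|(b^w-\tb^w_\Gamma)u\|_{\Phi_0}\geq\frac1CN^{2n}\eta^n=\frac1Ch^{n/2}N^n\geq\frac1{C'}\|u\|_{\Phi_0}.
\]
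Thus $\cR(\Gamma,\Phi_0)\geq C^{-1}\eta\exp(-\kappa\eta^{-1/(s-1)})$. Since $\eta^{-2}=C_1^2S^{1/n}/h\geq1$, the theorem follows.
\end{proof}

\subsection{The admissible exponential weights}

\begin{proof}[Proof of Theorem~\ref{T5}]
(i) Choose $\nu\in(0,1)$ with $\tau'\leq\nu\tau$. Taking $t=1$ and $r=|z|/h$ in (\ref{tau}), we see that $\tau h^{1-1/s}|z|^{1/s}\leq|z|+\kappa h$. Hence (\ref{holder}) implies (\ref{weights}) for $\omega=1$, with $K$ replaced by $K+\kappa$. By Theorem~\ref{T1} with $\omega=1$, both the realization and the remainder are $\cO(1)\|\ta\|_\kappa:H_\Phi\to L^2_\Phi$. Since $a^w$ maps $\cD$ to entire functions and $H_\Phi$ is closed in $L^2_\Phi$, we get (\ref{bounded}).

\smallskip
\noindent
(ii) Let $\tau<\tau''<\tau'$. We apply the assumption to $e_w\chi_\eps(d/\eta)$, where $\eps$ is small and $\eta$ is the minimizing point in (\ref{tau}) for $r=1+|w|/h$. The factor $1+\eta^{-1}$ in (\ref{testnorm}) is then $\cO(r)$, so that
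\begin{equation}\label{Tbound}
\|T_wu\|_\Phi\leq C\exp\big(\tau''(|w|/h)^{\frac1s}\big)\|u\|_\Phi,\qquad u\in H_\Phi,\ w\in\comp^n .
\end{equation}
We average the weight over translations, setting
\[
e^{-2\widehat\psi(x)/h}=h^{-2n}\int e^{-2\tau'(|w|/h)^{1/s}}e^{-2\psi(x+w)/h}L(dw)\in(0,\infty].
\]
As $r\mapsto r^{1/s}$ is subadditive, we have
\begin{equation}\label{moderate}
e^{-2\widehat\psi(x)/h}\leq e^{2\tau'(|x-y|/h)^{1/s}}e^{-2\widehat\psi(y)/h},\qquad x,y\in\comp^n.
\end{equation}
For every entire $u$, Fubini's theorem and (\ref{magn}) give
\[
\|u\|^2_{\Phi_0+\widehat\psi}=h^{-2n}\int e^{-2\tau'(|w|/h)^{1/s}}\|T_wu\|_\Phi^2\,L(dw).
\]
By (\ref{Tbound}), this is at most $C\|u\|_\Phi^2$. It is also at least $\|u\|^2_\Phi/C$, since $\|u\|_\Phi=\|T_{-w}T_wu\|_\Phi\leq C\|T_wu\|_\Phi$ for $|w|\leq h$. Taking $0\neq u\in H_\Phi$, we see that $\widehat\psi$ is finite at some point. By (\ref{moderate}), it is then finite everywhere and satisfies (\ref{holder}) with $K=0$.
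\end{proof}

\end{document}
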